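# Multiplicity-free restrictions from SL(W) to irreducible subgroups of any type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liebeck, Seitz and Testerman classified the irreducible $SL(W)$-modules whose restriction to an irreducible simple subgroup $X$ of type $A$ is multiplicity-free. We remove the type $A$ hypothesis for all simple groups of rank at least 9, and for $SO(W)$ and $Sp(W)$ in every rank. We also extend their bounds on the supports of the two highest weights to every type and rank.

## 1. Introduction

We work over $\mathbb C$. The multiplicities are the same over any algebraically closed field of characteristic zero.

Let $X$ be a connected semisimple group, and let $W=V_X(\delta)$ be a nontrivial irreducible module of dimension $N$. Write $\omega_i$ for the fundamental weights of $X$ (Bourbaki numbering), and $\lambda_1,\dots,\lambda_{N-1}$ for those of $SL(W)$. We abbreviate "multiplicity-free" to MF. A dominant weight $\lambda$ is called MF if the $SL(W)$-module $V(\lambda)$ is MF for $X$. If $\lambda$ has support $i_1<\dots<i_s$, its *gaps* are $i_1,\ i_2-i_1,\dots,\ N-i_s$.

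**Previous results.** Liebeck, Seitz and Testerman [LST1, Theorem 1] found all MF weights when $X$ is simple of type $A$. Outside the trivial cases, $\delta$ has support of size at most 2, and so does $\lambda$, with two exceptions up to duality [LST1, Corollary 2]. Their sequel [LST2] replaces $SL(W)$ by $SO(W)$ or $Sp(W)$, but $X$ still has type $A$.

For other types, the classifications I know of answer narrower questions. They determine the MF tensor products [Lm, St], the modules whose whole symmetric or exterior algebra is MF [Ka, Ho], and the spherical actions on flag varieties [HNOO, AP]. The last corresponds to all multiples of $\lambda$ being MF.

**New results.** The first theorem holds in every type and rank. Parts (a) and (b) do not require $X$ to be simple.

**Theorem A.** *Suppose that the image of $X$ is not $SL(W)$, and that $\lambda\neq0,\lambda_1,\lambda_{N-1}$ is MF.*

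*(a) If $|\operatorname{supp}\lambda|\ge2$, then $W\otimes W$ is MF.*

*(b) If $|\operatorname{supp}\lambda|\ge3$, then the image of $X$ is $SO(W)$ or $Sp(W)$.*

*(c) If $X$ is simple, then $|\operatorname{supp}\delta|\le2$.*

**Theorem B.** *Let $\lambda\ne0$ and $N\ge3$.*

*(a) For $X=SO(W)$, the weight $\lambda$ is MF if and only if one of the following holds:*

- *$\lambda=a\lambda_i+\lambda_j$ with $a\ge0$, where $i=j$ is allowed;*
- *$\lambda=\lambda_i+\lambda_j+\lambda_k$ with $i<j<k$, and either $N$ is odd or some gap is at least $N/2$.*

*(b) For $X=Sp(W)$, the weight $\lambda$ is MF if and only if its gaps are, in some order, $(a,b)$, $(1,a,b)$ or $(1,1,1,a)$.*

The two exceptions of [LST1] are the case $N=6$ of the second family in (a).

**Theorem C.** *Let $X$ have type $B_n$, $C_n$ or $D_n$ with $n\ge9$. Let $\delta\neq\omega_1$ and $\lambda\ne0,\lambda_1,\lambda_{N-1}$. Then $\lambda$ is MF if and only if, up to duality of $\lambda$ and graph automorphisms of $X$, the pair $(\delta,\lambda)$ occurs in the following table.*

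| Row | $X$ | $\delta$ | $\lambda$ |
|---|---|---|---|
| 1 | $B_n,C_n,D_n$ | $c\omega_1$; $c\omega_n$; $\omega_i$ (with $2i\le n$ for $D_n$) | $2\lambda_1,\ \lambda_2,\ \lambda_1+\lambda_{N-1}$ |
| 2 | $D_n$ | $\omega_i$ with $2i=n+1$ | $2\lambda_1,\ \lambda_2$ |
| 3 | $D_n$ | $\omega_i$ with $2i\in\{n+2,n+3\}$ | $2\lambda_1$ if $n-i$ is odd; $\lambda_2$ if $n-i$ is even |
| 4 | $B_n,C_n,D_n$ | $2\omega_2$ | $\lambda_2$ |
| 5 | $B_n,C_n,D_n$ | $\omega_2$; $2\omega_1$ | $\lambda_3,\ \lambda_4$ |
| 6 | $D_n$ | $\omega_n$ | $3\lambda_1$ $(n\le11)$; $\lambda_3$ $(n\le14)$; $\lambda_4$ $(n=9)$ |

Together with [LST1], Theorems B and C give the full classification for every simple group except the 23 types of rank at most 8 that are not of type $A$. For those 23 types I prove only what Theorems A and B assert.

Several of the examples were known, notably row 1, the weights $a\lambda_i$ in B(a), and the weights in B(b). The main new content is Theorem A and the completeness of the lists.

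Section 2 combines Gelfand's trick with Berezin's covariant symbols. Sections 3 and 4 recall classical facts and prove Theorem B. Sections 5–7 prove Theorem C. The classification of [LST1] is used only for Theorem A(c).

Throughout, $S_\mu$ denotes a Schur functor and $\mu'$ the conjugate partition. We write $d_+$ and $d_-$ for the numbers of irreducible $X$-summands of $S^2W$ and $\Lambda^2W$.

## 2. A symmetry criterion

Fix a nondegenerate symmetric or skew form on $W$, with adjoint $A\mapsto A^\dagger$. Call the form *admissible* for a reductive group $X\le GL(W)$ if $X^\dagger=X$ and $\chi(g^\dagger)=\chi(g)$ for every character $\chi$ of $X$.

For a connected semisimple irreducible $X$, the symmetric contravariant form is admissible, because $\dagger$ exchanges opposite root subgroups and fixes a maximal torus pointwise. For $O(W)$ and $Sp(W)$ the defining form is admissible, because all modules are self-dual.

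**Lemma 2.1.** *Suppose the form is admissible. Let $V$ be an $X$-module such that $\dagger$ extends from $X$ to an anti-automorphism of $\operatorname{End}V$. Then $V$ is MF if and only if $\dagger$ is the identity on $\operatorname{End}_XV$.*

*Proof.* If $\dagger$ is the identity on $\operatorname{End}_XV$, this algebra is commutative. Conversely, if $V$ is MF, then $\operatorname{End}_XV$ is spanned by the primitive central idempotents of the linear span of $X$. Each is fixed by $\dagger$, since each irreducible character is. ∎

The automorphism $g\mapsto(g^\dagger)^{-1}$ twists every $GL(W)$-module into its dual. So the lemma applies to each $V(\lambda)$, which we regard as a $GL(W)$-module.

### Symbols

A *frame* $x$ is an ordered decomposition of $W$ into $N$ lines. Let $P_i=P_i(x)$ be the projection onto the sum of the first $i$ lines along the others. Let $p_\lambda(x)$ be the projection of $V(\lambda)$ onto the corresponding highest weight line along the other weight spaces.

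The *symbol* of $A\in\operatorname{End}V(\lambda)$ is the function $\sigma_A(x)=\operatorname{tr}(A\,p_\lambda(x))$. Let $\mathcal A_\lambda$ be the space of these symbols. It has three basic properties.

- The map $A\mapsto\sigma_A$ is equivariant and injective. Indeed, the tensor product of a highest and a lowest weight vector generates $V(\lambda)\otimes V(\lambda)^*$.
- We have $1\in\mathcal A_\lambda$ and $\mathcal A_\lambda\mathcal A_\mu\subseteq\mathcal A_{\lambda+\mu}$. To see the inclusion, compress $A\otimes B$ to the summand $V(\lambda+\mu)$ of $V(\lambda)\otimes V(\mu)$.
- The space $\mathcal A_{\lambda_i}$ contains every minor of $P_i$. Indeed $p_{\lambda_i}=\Lambda^iP_i$, and its partial traces are nonzero multiples of $\Lambda^kP_i$ for $k\le i$.

Let $\tau$ send a frame to its dual frame, so that $P_i(\tau x)=P_i(x)^\dagger$. The operator $p_\lambda(x)$ is the spectral projection for the largest eigenvalue of $\sum_iP_i(x)\in\mathfrak{gl}(W)$. Hence $\sigma_{A^\dagger}=\sigma_A\circ\tau$. For an admissible form, Lemma 2.1 therefore gives

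$$\lambda\text{ is MF}\iff\text{every $X$-invariant function in }\mathcal A_\lambda\text{ is fixed by }\tau.\tag{1}$$

We test functions for nonvanishing as follows. Start with a frame made of the coordinate axes in any order, with diagonal projections $D_i$. Let $Z$ be a matrix supported on $R\times C$, where $R\cap C=\emptyset$. Conjugation by $1+Z$ gives a frame with $P_i=D_i+[Z,D_i]$.

Given nodes $i<j<\cdots$, put $\epsilon(s)=((D_i)_{ss},(D_j)_{ss},\dots)$. The values of $\epsilon$ are affinely independent. They divide the indices into *blocks* whose sizes are the gaps, and we may choose any such division. For $r\in R$ and $c\in C$,

$$((P_i)_{rc},(P_j)_{rc},\dots)=Z_{rc}\,(\epsilon(c)-\epsilon(r)).\tag{2}$$

Write $V_{\alpha;\beta}$ for the $GL(W)$-module of highest weight $(\alpha_1,\alpha_2,\dots,-\beta_2,-\beta_1)$. In the rest of this section, $X$ is connected and irreducible on $W$, and we use the contravariant form.

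**Proposition 2.2.**

*(a) If $\lambda,\mu$ are dominant and $\lambda+\mu$ is MF, then $\lambda$ is MF.*

*(b) If $c\lambda_j$ is MF and $i\le\min(j,N-j)$, then $c\lambda_i$ is MF.*

*(c) If $\lambda_i+\lambda_j$ is MF for some $i<j$, then $W\otimes W$ is MF. If $W\otimes W$ is MF, then $\lambda_1+\lambda_{N-1}$ is MF.*

*(d) If $\lambda_i+\lambda_j$ is MF, where $i<j$ and two of the gaps are at least 2, then*
$$\dim\operatorname{Hom}_X(\Lambda^3W,S_{21}W)=d_--1.$$

*Proof.* (a) Apply (1) to $\mathcal A_\lambda\subseteq\mathcal A_{\lambda+\mu}$.

(b) Choose a basis in which $\dagger$ is reflection in the antidiagonal. Let $\Delta_k$ be the lower left $k\times k$ minor, which is invariant under $\dagger$. By the Littlewood–Richardson rule, $\mathcal A_{c\lambda_i}\cong\bigoplus_{\alpha\subseteq(c^i)}V_{\alpha;\alpha}$. Its highest weight vectors are the functions $\prod_s\Delta_{\alpha'_s}(P_i)$.

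The same products formed from $P_j$ lie in $\mathcal A_{c\lambda_j}$. All these products are nonzero by (2), and all are fixed by $\tau$. Matching them gives an equivariant embedding $\mathcal A_{c\lambda_i}\to\mathcal A_{c\lambda_j}$ that commutes with $\tau$. Now apply (1).

(c) By Lemma 2.1, each of $W\otimes W$ and $W\otimes W^*$ is MF exactly when $\dagger\otimes\dagger$ is the identity on $(\mathfrak{gl}(W)^{\otimes2})^X$. This proves the second assertion.

For the first, note that $\mathfrak{gl}(W)^{\otimes2}$ consists of two trivial modules, some adjoint modules, and one copy of each $V_{\alpha;\beta}$ with $|\alpha|=|\beta|=2$. (The module $V_{11;11}$ is absent when $N=3$.) The trivial modules are fixed by $\dagger\otimes\dagger$, and the adjoint modules have no $X$-invariants.

The map $A\otimes B\mapsto\operatorname{tr}(AP_i)\operatorname{tr}(BP_j)\in\mathcal A_{\lambda_i+\lambda_j}$ intertwines $\dagger\otimes\dagger$ with $\tau$. So it suffices to show that this map is nonzero on each $V_{\alpha;\beta}$. Put $p=P_i$, $q=P_j$, $r=N$ and $s=N-1$. The highest weight vectors map to
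$$p_{r1}q_{r1},\qquad p_{r1}q_{r2}-p_{r2}q_{r1},\qquad p_{r1}q_{s1}-p_{s1}q_{r1},\qquad p_{r1}q_{s2}+p_{s2}q_{r1}-p_{r2}q_{s1}-p_{s1}q_{r2}.$$
Each is nonzero by (2). For the first, put $1$ and $r$ in the two outer blocks. For the second and third, put the three indices in different blocks. For the fourth, put $1,2$ in one block, put $r,s$ in the other two, and take $Z_{r2}=Z_{s1}=0$.

(d) Here $N\ge5$. Let $F$ be the determinant with rows
$$(p_{r1},p_{r2},p_{r3}),\qquad(q_{r1},q_{r2},q_{r3}),\qquad(q_{s1},q_{s2},q_{s3}).$$
Expansion along the first row shows that $F\in\mathcal A_{\lambda_i+\lambda_j}$. To see that $F\ne0$, put $r,1,2$ in three different blocks and $s,3$ in two different blocks, and support $Z$ on $(r,1),(r,2),(s,3)$.

Thus $F$ is the highest weight vector of a copy of $V_{111;21}$. The involution $\tau$ carries this copy to a copy of the non-isomorphic dual $V_{21;111}$. By (1), these modules have no $X$-invariants. Now
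$$S_{21}W\otimes\Lambda^3W^*=V_{21;111}\oplus V_{2;11}\oplus V_{11;11}\oplus V_{1;1}.$$
By (c), $W\otimes W$ is MF. So $V_{2;11}\subset S^2W\otimes\Lambda^2W^*$ has no invariants, and the invariants of $\operatorname{End}\Lambda^2W=V_{11;11}\oplus V_{1;1}\oplus\mathbb C$ have dimension $d_-$. The formula follows. ∎

Theorem A(a) follows at once. Parts (a)–(c) of the proposition also give:

$$\text{if some }\lambda\ne0,\lambda_1,\lambda_{N-1}\text{ is MF, then }S^2W\text{ or }\Lambda^2W\text{ is MF.}\tag{3}$$

### Proof of Theorem A(b)

We may assume that $\lambda=\lambda_i+\lambda_j+\lambda_k$ with $i<j<k$. Write $\mathfrak{sl}(W)=\mathfrak x\oplus\mathfrak m$, orthogonally for the trace form, where $\mathfrak x$ is the Lie algebra of the image of $X$. Let $\pi:\mathfrak{gl}(W)\to\mathfrak x$ be the orthogonal projection. Put
$$\phi(A,B,C)=\operatorname{tr}([A,B]C),\qquad\phi_X(A,B,C)=\phi(\pi A,\pi B,\pi C).$$
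Both alternating forms change sign under $\dagger$. The function $\phi_X(P_i,P_j,P_k)\in\mathcal A_\lambda$ is $X$-invariant and changes sign under $\tau$. By (1) it is zero.

Let $Z$ be the sum of the matrix units in one of the triples
$$(e_{1N},e_{1,N-1},e_{1,N-2}),\qquad(e_{1N},e_{2N},e_{3N}),\qquad(e_{1N},e_{1,N-1},e_{2N}).$$
Put the four indices involved in four different blocks. Taking the term cubic in $Z$ gives $\phi_X([Z,D_i],[Z,D_j],[Z,D_k])=0$. By (2), these three commutators span the same space as the triple. So $\phi_X$ vanishes on all three triples, in every basis of $W$.

The wedge products of these triples generate $V_{3;111}\oplus V_{111;3}\oplus V_{21;21}$. This is the subspace of $\Lambda^3(W\otimes W^*)$ killed by all contractions. Hence $\phi_X$ is a sum of forms that factor through contractions. Restricting to $\mathfrak{sl}(W)$ and alternating, we obtain $T\in\operatorname{End}\mathfrak{sl}(W)$ with
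$$\phi_X(A,B,C)=\phi(TA,B,C)+\phi(A,TB,C)+\phi(A,B,TC).\tag{4}$$
(This step is modelled on Kostant's description of the span of commuting multivectors [Ks].)

By averaging, we may assume that $T$ commutes with $X$ and with $\dagger$. By Proposition 2.2(a),(c), the $X$-module $\mathfrak{sl}(W)$ is MF. So $T$ is a scalar $t_U$ on each irreducible summand $U$. Since $\dagger$ maps $U$ to the summand $U^*$, we have $t_U=t_{U^*}$.

Evaluating (4) on a simple ideal of $\mathfrak x$ shows that $T=\frac13$ on $\mathfrak x$. Each $U\subseteq\mathfrak m$ is nontrivial by Schur's lemma, so $\phi(\mathfrak x,U,U^*)\ne0$. Then (4) gives $t_U=-\frac16$. Finally, evaluating (4) on $\mathfrak m$ gives $\phi(\mathfrak m,\mathfrak m,\mathfrak m)=0$.

Thus $[\mathfrak m,\mathfrak m]\subseteq\mathfrak x$, so $\mathfrak x$ is the fixed algebra of an involution of $\mathfrak{sl}(W)$. Since $\mathfrak x$ acts irreducibly, it is $\mathfrak{so}(W)$ or $\mathfrak{sp}(W)$. ∎

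## 3. Classical facts

Let $E=\mathbb C^m$ be the natural module of $O_m$ or $Sp_m$. Write $[\kappa]$ and $\langle\kappa\rangle$ for their irreducible modules labelled by a partition $\kappa$. When $\kappa$ has *column* lengths $a,b,\dots$, we also write $U(a,b,\dots)$.

Each irreducible $O_m$-module is MF for $SO_m$. Two distinct ones have a common $SO_m$-summand exactly when they are $U(a,b,\dots)$ and $U(m-a,b,\dots)$.

**(F1) Skew duality** [Ho]. Under $O_m\times\mathfrak{so}_{2k}$,
$$\Lambda(\mathbb C^m\otimes\mathbb C^k)=\bigoplus_{\kappa_1\le k,\ \kappa_1'+\kappa_2'\le m}[\kappa]\otimes L_\kappa,$$
where $L_\kappa$ is irreducible of highest weight $(\frac m2-\kappa'_k,\dots,\frac m2-\kappa'_1)$. The symplectic version is the character identity
$$\prod_{a=1}^n\prod_{j=1}^k(x_a+x_a^{-1}+z_j+z_j^{-1})=\sum_{\nu\subseteq(k^n)}sp_\nu(x)\,sp_{(n-\nu'_k,\dots,n-\nu'_1)}(z).$$

**(F2) Squares of fundamental modules** [OV, Table 5]. A summand of $V\otimes V$ has *sign* $+$ if it lies in $S^2V$, and sign $-$ if it lies in $\Lambda^2V$.

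- For $O_m$ and $2i\le m$, the module $(\Lambda^iE)^{\otimes2}$ is the sum of the $U(a,b)$ with $a\ge b\ge0$, $a\equiv b\pmod 2$ and $a+b\le2i$. The sign is $(-1)^{(a-b)/2}$.
- For $Sp_{2n}$, the module $V(\omega_i)^{\otimes2}$ is the sum of the $U(a,b)$ satisfying these conditions and also $a-b\le2(n-i)$. The sign is $(-1)^{i-b}$.
- For $B_n$, $V(\omega_n)^{\otimes2}=\bigoplus_{k\le n}\Lambda^kE$. For $D_n$, keep only $k\equiv n\pmod2$ and replace $\Lambda^nE$ by $V(2\omega_n)$. In both cases the sign is $+$ exactly when $n-k\equiv0,3\pmod4$.

**(F3) Universal characters** [Lw, KT]. Extend $[\ \cdot\ ]$ linearly to symmetric functions. Then
$$S_\mu E=\sum_{\beta\text{ with even rows}}[s_{\mu/\beta}],\qquad[\mu][\nu]=\sum_\zeta[s_{\mu/\zeta}s_{\nu/\zeta}],\qquad\Lambda^2[\mu]=\sum_\zeta[\Lambda^2s_{\mu/\zeta}].$$
The product formula also holds for $Sp_m$. If $|\mu|$ is even, the multiplicity of $[\nu]$ in $S_\alpha[\mu]$ equals that of $\langle\nu'\rangle$ in $S_\alpha\langle\mu'\rangle$. We call this *conjugation symmetry*. These identities are actual decompositions whenever all partitions involved have at most $m/2$ rows.

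We also use a few standard small plethysms of Schur functions [Ma, I.5 and I.8], stated where needed.

## 4. Proof of Theorem B

### 4.1. An obstruction

Let $\dagger$ be the adjoint for the defining form. For $A,B,C,D$ among the $P_i$, set
$$\Phi(A,B,C,D)=\operatorname{tr}(AB^\dagger CD^\dagger)-\operatorname{tr}(A^\dagger BC^\dagger D).$$
This function is invariant under the full isometry group and changes sign under $\tau$. So if $0\ne\Phi\in\mathcal A_\lambda$, then $\lambda$ is not MF, by (1).

Choose a basis adapted to the frame. Its Gram matrix $g=(g_{ab})$ can be any nondegenerate symmetric, respectively skew, matrix. Write $g^{-1}=(g^{ab})$. The matrices $A,B,C,D$ are diagonal, and
$$\Phi=\sum_{a,b,c,d}A_aB_bC_cD_d\,\big(g^{ab}g_{bc}g^{cd}g_{da}-g_{ab}g^{bc}g_{cd}g^{da}\big).$$
This expression is alternating in $(A,C)$ and in $(B,D)$, and it vanishes if any argument is the identity.

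If $g$ is block diagonal, $\Phi$ is the sum of the contributions of its diagonal blocks, and those of size at most 2 contribute zero. So it suffices to prove $\Phi\ne0$ on a subset $J$ of the indices, of even size in the symplectic case. We use four cases.

1. Orthogonal case, $\lambda=\lambda_p+\lambda_q+\lambda_r+\lambda_s$ with $p\le q<r\le s$. Take $\Phi(P_p,P_q,P_r,P_s)$ and $J=\{1,r,N\}$.
2. The same, with $p<q=r<s$ and $J=\{1,q,s,N\}$.
3. Symplectic case, $\lambda=\lambda_i+\lambda_j$ with three gaps, all at least 2. Take $\Phi(P_i,P_i,P_j,P_j)$, and let $J$ contain two indices from each gap.
4. Symplectic case, $\lambda=\lambda_1+\lambda_i+\lambda_k$ with $3\le i\le N-3$ and $k=i+1$ or $N-1$. Take $\Phi(P_i,P_i,P_1,P_k)$. Let $J$ consist of $1,2,3$ and three indices greater than $i$. Its fourth index is $i+1$ or $N$, respectively.

In the symplectic case, the entries of $P_iP_i^\dagger$ and $P_i^\dagger P_i$ are linear combinations of $2\times2$ minors of $P_i$. Hence $\Phi\in\mathcal A_\lambda$ in all four cases.

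Renumber $J$ as $1,2,\dots$ and write $e_a=e_{aa}$. After simplifying the arguments by the rules above, we obtain the following values, up to sign.

| Case | Arguments | Condition | Value of $\Phi$ |
|---|---|---|---|
| 1 | $A=B=e_1$, $C=D=e_2$ | $g_{12}=0$ | $g_{11}g_{22}(g^{12})^2$ |
| 2 | $A=e_1$, $B=e_3$, $C=e_2$, $D=e_4$ | $g_{13}=0$ | $g^{13}g_{23}g^{24}g_{14}$ |
| 3 | $A=B=e_1+e_2$, $C=D=e_3+e_4$ | $g_{12}=0$ | $2g^{12}g^{34}(g_{13}g_{24}-g_{14}g_{23})$ |
| 4 | $A=B=e_1+e_2+e_3$, $C=e_1$, $D=e_4$ | $g_{14}=0$ | $g^{14}g^{23}(g_{13}g_{24}-g_{12}g_{34})$ |

No factor vanishes identically on the stated hyperplane. So none of these weights is MF.

### 4.2. The symplectic group

Deleting a node from the support merges two adjacent gaps. By Proposition 2.2(a), cases 3 and 4 and duality exclude the gap sequences
$$(a,b,c),\quad(1,a,1,b),\quad(1,a,b,1),\quad(a,1,b,1)\qquad(a,b,c\ge2),$$
together with all their refinements.

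It follows that an MF weight with three gaps has a gap equal to 1, and one with four gaps has three gaps equal to 1. With five gaps, merging each adjacent pair in turn shows that all gaps equal 1. This is impossible since $N$ is even. Longer sequences reduce to five gaps.

Conversely, $Sp(W)$ acts spherically on the flag varieties with the listed gaps [AP, Theorems 1.6 and 1.7]. By the Borel–Weil theorem, the corresponding weights are MF. This proves B(b).

### 4.3. The orthogonal group

Cases 1 and 2 and Proposition 2.2(a) leave only the weights $a\lambda_i+\lambda_j$ and the sums of three distinct fundamental weights.

**The weights $a\lambda_i+\lambda_j$.** We use a standard open orbit argument; compare Kobayashi's propagation theorem [Kb]. By duality, assume $2i\le N$. Choose mutually orthogonal hyperbolic pairs $e_k,f_k$ for $k\le i$, with orthogonal complement $W_0$. Let $B$ be a Borel subgroup of $SO(W)$ that stabilises the flag defined by $e_1,\dots,e_i$.

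The subspace $S=\langle e_k+f_k:k\le i\rangle$ has a dense $B$-orbit in the Grassmannian. Indeed, the unipotent radical of the stabiliser of $\langle e_1,\dots,e_i\rangle$ moves a general $i$-space to the graph of a symmetric matrix. A triangular congruence then makes this matrix the identity. The group $M=\{\pm1\}^i\times SO(W_0)$ fixes $S$.

The module $V(a\lambda_i+\lambda_j)^*$ is the space of sections of a homogeneous vector bundle on the Grassmannian. Up to a character, its fibre at $S$ is dual to $\Lambda^jS$ if $j\le i$, and to $\Lambda^{j-i}(W/S)$ if $j>i$. This fibre is MF for $M$, because distinct subsets of $\{1,\dots,i\}$ give distinct characters of $\{\pm1\}^i$, and each $\Lambda^tW_0$ is MF for $SO(W_0)$.

A $B$-eigensection is determined by its value at $S$. For a given weight, this value lies in an eigenspace of $B\cap M$, which has dimension at most one. Hence $a\lambda_i+\lambda_j$ is MF.

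**Lemma 4.1.** *For $p\ge q\ge r$, the restriction of $V(\lambda_p+\lambda_q+\lambda_r)$ to $O_N$ is*
$$\bigoplus U(p-y-z,\ q-x-z,\ r-x-y),$$
*summed over the integers $x,y,z\ge0$ with*
$$y\le p-q,\qquad z\le q-r,\qquad x+y\le r,\qquad x+y+z\ge p+q-N.$$

*Proof.* Compare (F1) with $\Lambda(\mathbb C^N\otimes\mathbb C^3)=\bigoplus_\mu S_\mu\mathbb C^N\otimes S_{\mu'}\mathbb C^3$. The multiplicity of $U(a,b,c)$ equals that of the $\mathfrak{gl}_3$-type $(p,q,r)$ in the corresponding module for $\mathfrak{so}_6\cong\mathfrak{sl}_4$.

That module has Dynkin labels $b-c,\ a-b,\ N-a-b$, and its type of lowest degree is $(a,b,c)$. By the interlacing rule, its types are $(a+y+z,\ b+x+z,\ c+x+y)$, once each, for
$$0\le x\le a-b,\qquad0\le y\le b-c,\qquad0\le z\le N-a-b.$$
Solving for $a,b,c$ gives the statement. ∎

**Three distinct nodes.** Let $p>q>r\ge1$. By Lemma 4.1, the restriction to $SO_N$ fails to be MF exactly when it contains both $U(a,b,c)$ and $U(N-a,b,c)$ for some $a\neq N/2$. Parity prevents this when $N$ is odd.

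Let $N=2n$, and suppose that $U(n+h,b,c)$ and $U(n-h,b,c)$ both occur, with $h\ge1$. Their parameters are $(x,y,z)$ and $(x-h,y+h,z+h)$, where $y+z=p-n-h$. The inequalities of the lemma give:

- $p\ge n+h$;
- $n-h=p-(y+h)-(z+h)\ge r$;
- $y\le r-h$ and $z\le q-r-h$, so that $p-q\le n-h$;
- $r\ge x\ge q+h-n$.

So all four gaps are less than $n$.

Conversely, suppose that all four gaps are less than $n$. Put
$$z=\min(q-r-1,\ p-n-1),\qquad y=p-n-1-z,\qquad x=r-y.$$
Both $(x,y,z)$ and $(x-1,y+1,z+1)$ satisfy the inequalities of the lemma, and they give $U(n\pm1,b,c)$. This proves B(a). ∎

## 5. Symmetric and exterior squares

From now on $X$ is simple and simply connected. Parts (a) and (b) of the next lemma are standard.

**Lemma 5.1.** *Let $\mu$ be a partition of $k$.*

*(a) If $S_\mu V_X(\delta)$ is MF, then so is $S_\mu V_L(\delta)$, where $L$ is the derived group of any standard Levi subgroup.*

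*(b) After a fixed shift of highest weights, the summands of $S_\mu V(\delta)$ occur with at least the same multiplicities in $S_\mu V(\delta+\delta')$. The same holds for $S_{\mu'}V(\delta+\delta')$ if $\dim V(\delta')\ge k$.*

*(c) Let $k=2$ or $3$. Let $f_1,\dots,f_4$ be highest weight vectors, each in the $k$-th symmetric or exterior power of some fundamental module. If the Cartan products $f_1f_2$ and $f_3f_4$ are proportional, then $\{f_1,f_2\}=\{f_3,f_4\}$ up to scalars.*

*Proof.* (a) The unipotent radical of the parabolic subgroup fixes $S_\mu V_L(\delta)$ pointwise, and the centre of the Levi subgroup acts on it by scalars. So a repeated highest weight for $L$ gives one for $X$.

(b) Under Cartan multiplication, $\bigoplus V(\delta_1)\otimes\dots\otimes V(\delta_k)$ is the ring of functions on $X^k$ invariant under a maximal unipotent subgroup. It is a unique factorisation domain, on which the symmetric group $\mathfrak S_k$ acts. Multiply by a symmetric or alternating highest weight vector in $V(\delta')^{\otimes k}$.

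(c) Factors of a multihomogeneous highest weight vector are again of that kind. If some $f_s$ is not prime, it therefore has a factor of degree $(0,\dots,\omega,\dots,0)$. This factor is the highest weight vector $x_t$ of the $t$-th tensor factor. By symmetry, $f_s$ is then proportional to $x_1\cdots x_k$. Unique factorisation proves the claim. ∎

In particular, if one square of $V(\delta)$ is not MF and $\delta'\ne0$, then neither square of $V(\delta+\delta')$ is MF.

**Lemma 5.2.** *Let $i<j$ and $V=V(\omega_i+\omega_j)$.*

*(a) At least one square of $V$ is not MF if $V(\omega_i)$ and $V(\omega_j)$ are self-dual, or if $X=D_5$ and $(i,j)=(1,5)$.*

*(b) Neither square of $V$ is MF if $X$ is $B_n$, $C_n$ or $D_n$ with $n\ge8$.*

*Proof.* Suppose first that both fundamental modules are self-dual. The *relative sign* of a summand of a tensor square is its sign multiplied by that of the trivial summand.

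Suppose that a weight $\mu\ne0$ occurs with the same relative sign $\varepsilon$ in $V(\omega_i)^{\otimes2}$ and in $V(\omega_j)^{\otimes2}$. Denote highest weight vectors by $f_{i,\mu}$, $f_{i,0}$, and so on. By Lemma 5.1(c), the products $f_{i,\mu}f_{j,0}$ and $f_{i,0}f_{j,\mu}$ are independent. So $\mu$ occurs twice in $V\otimes V$ with relative sign $\varepsilon$.

The highest root always serves for $\varepsilon=-$. This proves the first case of (a). In (b), fact (F2) provides the following choices for $\varepsilon=+$.

- In the orthogonal case, take $\mu=2\omega_1$ if neither node is a spin node, and otherwise $\mu=\omega_4$, provided $i\ge2$.
- In the symplectic case, take $\mu=\omega_2$ if $j<n$, and $\mu=2\omega_2$ if $i\ge2$.

For $D_n$ with $n$ odd and $i\ge2$, Lemma 5.1(a) reduces the problem to $D_{n-1}$. So only $V=V(\omega_1+\omega_n)$ remains.

Let $P=V(\omega_n)$. Then $E\otimes P=V\oplus Q$, where $Q=P$ for $B_n$ and $Q=V(\omega_{n-1})$ otherwise. The Adams operation $\psi=S^2-\Lambda^2$ is a ring homomorphism, so $\psi V=\psi E\cdot\psi P-\psi Q$. By (F2), all coefficients of $\psi Q$ lie in $\{0,\pm1\}$. The product formula in (F3) gives the following.

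- In the orthogonal case, for $2\le k\le n-2$, the character $\psi E\cdot\Lambda^kE$ contains $\Lambda^{k-2}E,\ \Lambda^kE,\ \Lambda^{k+2}E$ with coefficients $-1,1,-1$. It contains no other exterior power.
- In the symplectic case, for $k=2,3$, the character $\psi E\cdot V(2\omega_k)$ contains $V(2\omega_{k-1}),\ V(2\omega_k),\ V(2\omega_{k+1})$ with coefficients $1,-1,1$. It contains no other summand of $P\otimes P$.

The coefficients of $\psi P$ alternate in sign along each such triple. Since $\psi E$ is self-dual, the middle module has coefficient $\pm3$ in $\psi E\cdot\psi P$. Its coefficient in $\psi V$ thus has the same sign and absolute value at least 2.

Taking $k=3$ settles $D_5$. For $n\ge8$ both signs occur: take $k=n-4,n-6$ in the orthogonal case and $k=2,3$ in the symplectic case. ∎

**Proof of Theorem A(c).** Suppose that $\operatorname{supp}\delta$ contains three nodes. By (3), one square of $W$ is MF. By Lemma 5.1, for any two of these nodes $i,j$, both squares of $V_L(\omega_i+\omega_j)$ are MF for every Levi subgroup $L$.

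Lemma 5.2(a) then leaves only the types $A_n$, $D_n$ and $E_6$. The three nodes cannot lie in a subdiagram of type $A$, by Lemma 5.1(a) and [LST1, Corollary 2(i)]. So they lie on the three different arms of the diagram. Then either two of them lie in a $D_4$ subdiagram, or $X=E_6$ and they are $1,2,6$. In the latter case, nodes $1,2$ give the weight $\omega_1+\omega_5$ of a $D_5$ subdiagram. Both possibilities contradict Lemma 5.2(a). ∎

For the rest of the paper, $X$ and $\delta$ are as in Theorem C.

**Proposition 5.3.** *The MF symmetric and exterior squares are exactly those in rows 1–4 of the table. The module $W\otimes W$ is MF exactly in row 1.*

*Proof.* By Lemmas 5.1 and 5.2, we may assume that $\delta=c\omega_i$. For $c\omega_1$ and $c\omega_n$, the module $W\otimes W$ is MF by [Lm, St]. So let $2\le i<n$, where $i$ is not a spin node.

*The case $c=1$.* For $B_n$ and $C_n$, (F2) shows that $W\otimes W$ is MF. For $D_n$, repetitions arise exactly from the pairs $U(n\pm h,b)$ with
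$$h\ge1,\qquad b\equiv n+h\pmod 2,\qquad 0\le b\le 2i-n-h.$$
Such pairs exist exactly when $2i>n$. The two members have the same sign exactly when $h$ is even.

If $2i-n=1$, no pair has $h$ even. If $2i-n\in\{2,3\}$, the only such pair has $(h,b)=(2,2i-n-2)$, and its sign is $(-1)^{n-i}$. If $2i-n\ge4$, the pair with $(h,b)=(2,2i-n-4)$ supplies the other sign as well. This gives rows 1–3.

*The symmetric square for $c=2$.* Let $f_{ab}$ be the highest weight vector of $U(a,b)$ in $V(\omega_i)^{\otimes2}$. The products $f_{22}f_{00}$ and $f_{20}^2$ are symmetric, independent, and of the same weight. So $S^2V(2\omega_i)$ is not MF. By Lemma 5.1(b), neither square is MF for $c\ge3$.

*The exterior square for $c=2$ and $i=2$.* By (F3),
$$\Lambda^2[22]=[431]+[3221]+[411]+[33]+[321]+[2211]+[31]+[211]+[11].$$
This is MF, and conjugation symmetry gives the symplectic case.

*The exterior square for $c=2$ and $i\ge3$.* In the orthogonal case, $f_{42}f_{00}$ and $f_{40}f_{20}$ give a repeated summand.

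In the symplectic case, Lemma 5.1(a) reduces us to $i=3$ and rank $n\ge4$. Fix a symplectic basis $e_1,\dots,e_n,f_1,\dots,f_n$. Realise $V(2\omega_3)^{\otimes2}$ as polynomial functions of two $2n\times3$ matrices $M_1,M_2$ with isotropic column spaces, transforming by $\det^2$ under each $GL_3$.

Let $G$ be the matrix of pairings between the columns of $M_1$ and those of $M_2$. Let $R_s$ consist of the first three rows of $M_s$. Put
$$p=R_2G^{-1}R_1^t,\qquad F_1=\det G\,\det R_1\det R_2,\qquad F_2=F_1\operatorname{tr}(p^{-1}p^t).$$
By Cramer's rule, $F_2$ is a polynomial. A suitable Borel subgroup acts by $R_s\mapsto bR_s$ and $p\mapsto bpb^t$. So $F_1$ and $F_2$ are highest weight vectors of the same weight. Exchanging $M_1$ and $M_2$ sends $G$ to $-G^t$ and $p$ to $-p^t$, so both vectors are alternating.

Take $M_1=(e_1+te_4,\ e_2,\ e_3)$ and $M_2=(e_1+f_1,\ e_2+f_2+f_4,\ e_3+f_3)$. Then $F_1=1$ and $F_2=3-t^2$. So $F_1$ and $F_2$ are independent. ∎

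## 6. Higher Schur functors

**Proposition 6.1.** *Let $\delta\ne\omega_1$ be one of $\omega_i$, $c\omega_1$, $c\omega_n$, $2\omega_2$.*

*(a) Neither $S_{21}W$ nor $S_{22}W$ is MF.*

*(b) The MF modules among $S^kW$ $(k\ge3)$ and $\Lambda^kW$ $(3\le k\le N/2)$ are exactly those in rows 5 and 6.*

*(c) If $\Lambda^3W$ is MF, then $\dim\operatorname{Hom}_X(\Lambda^3W,S_{21}W)\ge d_-$.*

The proof occupies this section. By Proposition 2.2(a),(b), for part (b) it suffices to find the first symmetric power and the first exterior power that are not MF.

### 6.1. Quartic invariants

Suppose that $W$ is self-dual and that $W\otimes W$ is MF with self-dual summands. The space
$$I=(W^{\otimes4})^X\cong\operatorname{Hom}_X(W,W^{\otimes3})$$
has one basis vector for each summand of $W\otimes W$. The transpositions $(12)$ and $(34)$ both multiply this vector by the sign of the summand. So $\mathfrak S_4$ acts on $I$ through $\mathfrak S_3$.

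Let $u,v,w$ be the multiplicities in $I$ of the trivial, sign and 2-dimensional representations. They are the multiplicities of $W$ in $S^3W$, $\Lambda^3W$ and $S_{21}W$. Also $w=\dim(S_{22}W)^X$. If $t$ is the trace of a 3-cycle on $I$, then
$$u+w=d_+,\qquad v+w=d_-,\qquad3w=d_++d_--t.\tag{5}$$

### 6.2. Fundamental modules of $C_n$

We claim that $|t|\le1$ for $W=V(\omega_i)$ in every rank. The number $t$ is the coefficient of $W$ in the third Adams operation $\psi^3W$. The calculation below is a small case of the factorisation of characters twisted by roots of unity [AK].

Let $\zeta$ be a primitive cube root of unity. Substitute $(z,\zeta z,\zeta^2z)$ in the identity of (F1) with $k=3$. By the same identity with $k=1$, the left side becomes $\sum_i\psi^3V(\omega_i)\,sp_{(n-i)}(z^3)$. So $t$ is a coefficient in the expansion of some $sp_\kappa(z,\zeta z,\zeta^2z)$ in irreducible $SL_2$-characters of $z^3$.

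The rows of the Weyl numerator are $z^l\mathbf f_l-z^{-l}\mathbf f_{-l}$, where $\mathbf f_l=(1,\zeta^l,\zeta^{2l})$ and $l$ runs through the entries of $\kappa+(3,2,1)$. The determinant vanishes unless exactly one entry $l_0$ is divisible by 3. In that case, change signs so that the other two entries satisfy $l_1\equiv l_2\equiv1\pmod3$. Up to sign and a fixed constant, the determinant is
$$(z^{l_0}-z^{-l_0})(z^{l_1-l_2}-z^{l_2-l_1}).$$
For the Weyl denominator this gives $(z^3-z^{-3})^2$. So the quotient is zero or, up to sign, a product of two irreducible $SL_2$-characters of $z^3$. The Clebsch–Gordan rule proves the claim.

Now (F2) and (5) determine $u,v,w$.

| $i$ | rank minus $i$ | $(d_+,d_-)$ | $(u,v,w)$ |
|---|---|---|---|
| 2 | at least 2 | $(4,2)$ | $(2,0,2)$ |
| 3 | 2 | $(4,5)$ | $(1,2,3)$ |
| 3 | at least 3 | $(4,6)$ | $(1,3,3)$ |
| 8 | 1 | $(9,8)$ | $(3,2,6)$ |
| 9 | 0 | $(5,5)$ | $(2,2,3)$ |

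Passing to a Levi subgroup of type $C$ lowers $i$ and preserves $n-i$. As $n\ge9$, Lemma 5.1(a) shows that $S^3W$, $S_{21}W$ and $S_{22}W$ are not MF for $i\ge2$, and that $\Lambda^3W$ is not MF for $i\ge3$.

### 6.3. Non-spin fundamental modules of $B_n$ and $D_n$

The same conclusions hold here. By Lemma 5.1(a), it suffices to treat $\Lambda^2E$ for $m\ge7$ and $\Lambda^3E$ for $m\ge9$.

For $O_m$ acting on $\Lambda^2E$, the space $I$ has dimension 6 by (F2). By the first fundamental theorem of invariant theory, it is spanned by three invariants of the form $\operatorname{tr}(AB)\operatorname{tr}(CD)$ and three of the form $\operatorname{tr}(ABCD)$. Each triple is permuted transitively, so $u=w=2$.

The $GL(E)$-module $\Lambda^3(\Lambda^3E)$ is the sum of the Schur modules with column lengths $(9)$, $(7,2)$, $(6,3)$, $(5,2,2)$ and $(4,4,1)$. By Lemma 4.1, the last two both contain $U(3,2)$: take $(x,y,z)=(0,2,0)$ and $(1,0,1)$, respectively. So it is not MF.

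### 6.4. The weights $\omega_2$, $2\omega_2$ and $c\omega_1$

Conjugation symmetry transfers the results for $\omega_2$ to $2\omega_1$. Thus $S^3W$, $S_{21}W$ and $S_{22}W$ are not MF for either weight. By Lemma 5.1(b), these three modules and $\Lambda^3W$ all fail to be MF for $\delta=2\omega_2$ and for $\delta=c\omega_1$ with $c\ge3$.

It remains to treat the exterior powers for $\omega_2$ and $2\omega_1$. By conjugation symmetry, we need only the orthogonal case. For $k=2,3,4,5$, the Schur modules in $\Lambda^k(\Lambda^2E)$ have shapes
$$211;\qquad3111,\ 222;\qquad41111,\ 3221;\qquad511111,\ 42211,\ 3322.$$
Those in $\Lambda^k(S^2E)=\Lambda^k[2]+\Lambda^{k-1}[2]$ have the conjugate shapes. The restriction formula in (F3) gives

$$\begin{aligned}
\Lambda^2[11]&=[211]+[11],\\
\Lambda^3[11]&=[3111]+[222]+[22]+[211]+[1111]+[2]+[0],\\
\Lambda^4[11]&=[41111]+[3221]+[321]+[3111]+[222]+[2211]+[21111]\\
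&\quad+[31]+[22]+[211]+[1111]+[2]+[11],\\
\Lambda^2[2]&=[31]+[11],\\
\Lambda^3[2]&=[411]+[33]+[31]+[211]+[11],\\
\Lambda^4[2]&=[5111]+[431]+[42]+[411]+[321]+[3111]+[31]+[22]+[211]+[1111]+[2].
\end{aligned}$$

These modules are all MF. The fifth powers are not. The module $[3221]$ occurs in both $S_{42211}E$ and $S_{3322}E$, hence at least twice in $\Lambda^5[11]$. The module $[42]$ occurs once in $S_{5311}E$, twice in $S_{442}E$ and once in $\Lambda^4[2]$, hence twice in $\Lambda^5[2]$.

For part (c), we have $d_-=2$ and $\Lambda^2W\otimes W=\Lambda^3W\oplus S_{21}W$. If $W=[11]$, consider $[22]$ and $[211]$. If $W=[2]$, consider $[31]$ and $[211]$. By (F3), each of these occurs in $U\otimes W$ for both summands $U$ of $\Lambda^2W$. Each occurs exactly once in $\Lambda^3W$, and therefore also occurs in $S_{21}W$.

### 6.5. Half-spin modules

Let $X=D_n$ and $W=\Lambda^{\rm even}\mathbb C^n$. Apply (F1) to $O_k\times\mathfrak{so}_{2n}$. The invariants of the diagonal subgroup $\{\pm1\}^k\le O_k$ in $\Lambda(\mathbb C^k\otimes\mathbb C^n)$ form $W^{\otimes k}$, and permutation matrices permute the tensor factors. So, for $\kappa_1\le n$:

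> the multiplicity of $L_\kappa$ in $S_\mu W$ equals that of the $\mathfrak S_k$-representation $\mu$ in $[\kappa]^{\{\pm1\}^k}$.

**Degree 3.** Only $\kappa=(j)$ with $j$ even and $\kappa=(j,1)$ with $j$ odd contribute, where $0\le j\le n$. Here $[\kappa]$ is the $SO_3$-module $H_j$ with character $\chi_j(\theta)=\sin((j+\frac12)\theta)/\sin(\theta/2)$. Write $L_j$ for $L_\kappa$. Its highest weight has $n-j$ entries $\frac32$ and $j$ entries $\pm\frac12$.

Let $M_j$ be the $\mathfrak S_3$-module of diagonal invariants in $H_j$. Average $\chi_j$ over cosets of the diagonal subgroup in the rotation group of the cube. The traces on $M_j$ of the identity, a transposition and a 3-cycle are then
$$\tfrac14\big(2j+1+3(-1)^j\big),\qquad\tfrac12\big(\chi_j(\pi/2)+(-1)^j\big),\qquad\chi_j(2\pi/3).$$
Hence $M_{j+12}=M_j\oplus\mathbb C[\mathfrak S_3]$. The multiplicities $u_j,v_j,w_j$ of $L_j$ in $S^3W$, $\Lambda^3W$, $S_{21}W$ begin as follows.

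| $j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $u_j$ | 1 | 0 | 0 | 0 | 1 | 0 | 1 | 0 | 1 | 1 | 1 | 0 |
| $v_j$ | 0 | 0 | 0 | 1 | 0 | 0 | 1 | 1 | 0 | 1 | 1 | 1 |
| $w_j$ | 0 | 0 | 1 | 0 | 1 | 1 | 1 | 1 | 2 | 1 | 2 | 2 |

Thus $S^3W$ is MF exactly when $n\le11$, and $\Lambda^3W$ is MF exactly when $n\le14$.

For $D_8$ we have $L_8=W$, so $w=2$ in §6.1. By Lemma 5.1(a), neither $S_{21}W$ nor $S_{22}W$ is MF for $n\ge8$.

For part (c), the dimension in question is $\sum_{j\le n}v_jw_j$. This equals 3 for $n=9$ and is at least 5 for $n\ge10$. For $9\le n\le14$ it exceeds $d_-=\lfloor(n+2)/4\rfloor$.

**Degree 4.** The harmonic polynomials on $\mathbb C^4$ invariant under signed permutations have Hilbert series $1/((1-t^4)(1-t^6)(1-t^8))$. The coefficient of $t^8$ is 2, so $S^4W$ is not MF.

For $\Lambda^4W$, let pairs of unit quaternions act by $x\mapsto ax\bar b$. The signed permutation matrices of determinant 1 come from the pairs $(a,b)$ in the binary octahedral group with $a\equiv b$ modulo the quaternion group $Q_8$. The sign of the underlying permutation is the sign of their common image in $\mathfrak S_3$.

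Only the $O_4$-modules lying over $H_j\boxtimes H_l$, with integers $j\ge l$ and $j+l\le n$, contribute. The resulting multiplicity in $\Lambda^4W$ is at most that of the sign representation in $M_j\otimes M_l$. Equality holds if $j>l$, since the $O_4$-module is then induced from $SO_4$.

For $l=0,1,2,3,4$, the multiplicity of the sign representation in $M_j\otimes M_l$ is, respectively,
$$v_j,\qquad0,\qquad w_j,\qquad u_j,\qquad v_j+w_j.$$
It is at most 1 when $j+l\le9$, and it is 2 for $(j,l)=(8,2)$. So $\Lambda^4W$ is MF exactly when $n\le9$.

**Degree 5.** Consider the irreducible variety of pairs $x,y\in\mathbb C^5$ spanning a totally isotropic plane, and put $m_{ab}=x_ay_b-x_by_a$. The polynomials of degree 5 in the $x_a$ and degree 4 in the $m_{ab}$ restrict to the $O_5$-module $[9,4]$. This module contains
$$g_1=x_1x_2x_3x_4x_5\sum_{a<b}m_{ab}^4,\qquad g_2=\sum_ax_a^5\prod_{b\ne a}m_{ab}.$$
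Both are invariant under permutations and change sign under each coordinate reflection.

At $x=(1,\sqrt{-1},0,0,0)$, $y=(0,0,1,\sqrt{-1},0)$ we have $\sum_{a<b} m_{ab}^4=4$, so $g_1\ne0$ by irreducibility. At $x=(1,\zeta,\zeta^2,0,0)$, $y=(1,1,1,1,2\sqrt{-1})$ we have $g_1=0$ and $g_2=18\sqrt{-1}$. So $g_1$ and $g_2$ are independent.

It follows that the diagonal invariants of $[9,4,1]=[9,4]\otimes\det$ contain the sign representation of $\mathfrak S_5$ twice. Hence $\Lambda^5W$ is not MF for $n\ge9$.

### 6.6. The remaining weights $c\omega_n$

For $D_n$ and $j=6,9$, let $s_j\in S^3V(\omega_n)$ and $a_j\in\Lambda^3V(\omega_n)$ be highest weight vectors of type $L_j$. By Lemma 5.1(c), the products $s_6s_9$ and $a_6a_9$ give a repeated summand of $S^3V(2\omega_n)$. Likewise $s_6a_9$ and $a_6s_9$ give one of $\Lambda^3V(2\omega_n)$.

For $B_n$, the spin module is the restriction of a half-spin module of $D_{n+1}$. So $S_{21}W$ and $S_{22}W$ are not MF. By the interlacing rule, the $D_{n+1}$-modules $L_j$ and $L_{j+1}$ have the common $B_n$-summand with $n-j$ entries $\frac32$ and $j$ entries $\frac12$. Since $u_8=u_9=v_6=v_7=1$, neither $S^3W$ nor $\Lambda^3W$ is MF.

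Lemma 5.1(b) now covers all remaining weights $c\omega_n$ in the three types. This proves Proposition 6.1. ∎

## 7. Proof of Theorem C

Every entry of the table is MF, by Propositions 5.3, 6.1(b) and 2.2(c).

Conversely, let $\lambda\ne0,\lambda_1,\lambda_{N-1}$ be MF. By (3) and Proposition 5.3, the weight $\delta$ is one of those in Proposition 6.1.

Suppose first that $\lambda=c\lambda_j$. Since $S_{22}W$ is not MF, Proposition 2.2(a),(b) forces $c=1$ or $j\in\{1,N-1\}$. Up to duality, $V(\lambda)$ is then a symmetric or exterior power of $W$. These were classified in Propositions 5.3 and 6.1(b).

Now suppose that $\operatorname{supp}\lambda$ contains two nodes $i<j$. Then $\lambda_i+\lambda_j$ and $W\otimes W$ are MF, so $\delta$ is in row 1. We first record that

$$d_+\ge3,\qquad\text{and}\qquad d_-\ge3\ \text{ unless }\Lambda^3W\text{ is MF}.\tag{6}$$

For fundamental $\delta\ne\omega_1$, this is read off from (F2). The only cases with $d_-<3$ are $\omega_2$ and the half-spin modules of $D_9$, and for these $\Lambda^3W$ is MF. For $2\omega_1$, (6) follows by conjugation symmetry. For all other $\delta$ in row 1, Lemma 5.1(b) gives $d_\pm\ge3$.

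We claim that $(i,j)=(1,N-1)$. Suppose not. The pairs $(1,2)$ and $(N-2,N-1)$ are excluded because $S_{21}W$ is not MF. Every other pair has two gaps of size at least 2. So Propositions 2.2(d) and 6.1(c) show that $\Lambda^3W$ is not MF.

By Proposition 2.2(a),(b), it follows that $i,j\in\{1,2,N-2,N-1\}$. Up to duality, $(i,j)$ is $(2,N-1)$ or $(2,N-2)$. Now
$$\Lambda^2W\otimes W^*=V(\lambda_2+\lambda_{N-1})\oplus W,\qquad\operatorname{End}\Lambda^2W=V(\lambda_2+\lambda_{N-2})\oplus\operatorname{End}W.$$
So $V(\lambda_i+\lambda_j)$ contains $W$ or the trivial module with multiplicity $d_--1$. This is at least 2 by (6), a contradiction.

Hence $\operatorname{supp}\lambda=\{1,N-1\}$. Finally,
$$S^2W\otimes W^*=V(2\lambda_1+\lambda_{N-1})\oplus W,$$
so $V(2\lambda_1+\lambda_{N-1})$ contains $W$ with multiplicity $d_+-1\ge2$. By duality and Proposition 2.2(a), $\lambda=\lambda_1+\lambda_{N-1}$, as in row 1. ∎
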